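\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Coherent algebras and a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Piontkovski proved that algebras with one quadratic relation and
regular algebras of global dimension two are graded coherent. We
deduce both results from the rank--nullity theorem, applied to one
finite-dimensional subspace of a module. The argument works over any
field and for generators of any positive degrees. It also shows that a
homogeneous one-sided ideal with $g$ generators needs at most $g$
relations.
\end{abstract}

\maketitle

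\section{Introduction}

Throughout, $k$ is an arbitrary field, and an algebra is a finitely
generated graded $k$-algebra $A=k\oplus A_1\oplus A_2\oplus\cdots$,
not necessarily generated in degree one. We write $A_+$ for the ideal
$A_1\oplus A_2\oplus\cdots$ and $\dim$ for dimension over $k$. Modules
are $\mathbb Z$-graded.

An algebra is \emph{right graded coherent} if its finitely generated
homogeneous right ideals are finitely presented, and \emph{graded
coherent} if this holds on both sides. By analogy with Baumslag's
conjecture on one-relator groups, since proved in~\cite{JL},
Piontkovski conjectured that one-relator algebras are graded coherent.
He settled the quadratic case~\cite[Theorem~1.2]{Pi}.

\begin{theorem}[Theorem~\ref{quad}]
\label{intro-quad}
An algebra with one homogeneous quadratic defining relation is graded
coherent.
\end{theorem}

An algebra $A$ of finite global dimension $d$ is \emph{regular} if
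$\Ext^i_A(k_A,A_A)$ vanishes for $i\ne d$ and is one-dimensional for
$i=d$. No growth condition is imposed. Bondal's conjecture that such
algebras are graded coherent fails for every $d\ge4$~\cite{Ge}. The
case $d=2$ is~\cite[Theorem~1.4]{Pi}, and it underlies the
construction of the noncommutative projective lines $\mathbb P^1_n$ in
that paper.

\begin{theorem}[Theorem~\ref{reg}]
\label{intro-reg}
Regular algebras of global dimension two are graded coherent.
\end{theorem}

We give one short proof of both theorems. For either kind of algebra,
we show that every finitely generated right module $M$ satisfies
\begin{equation}
\label{ineq}
\dim\Tor_2^A(M,k)\le\dim\Tor_1^A(M,k).
\end{equation}
The idea is easiest to see for a regular algebra with $n$ generators.
Then $\Tor^A_*(M,k)$ is the homology of a complex $M\to M^n\to M$. Let
$T$ be the largest submodule of $M$ concentrated in degrees $\le j$.
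The subcomplex $T\to T^n\to T$ has Euler characteristic
$(2-n)\dim T\le0$, so its second homology is no larger than its first.
The first homology embeds in $\Tor_1^A(M,k)$ because $T$ is maximal,
and the second exhausts $\Tor_2^A(M,k)$ as $j$ grows.

The proof in~\cite{Pi} passes to a Noetherian quotient with two
generators. This quotient is found with Zhang's
classification~\cite{Zh} and a case analysis of bilinear forms, and is
controlled by Anick's strongly free sets~\cite{An}. Coherence is then
lifted to $A$ by a spectral sequence (see~\cite{Po,Go} for related
criteria), while monomial relations are covered by an earlier theorem.
A second approach uses the representation theory of hereditary
algebras. It gives the coherence of preprojective algebras
(Minamoto~\cite{Mi1}; see also~\cite{Mi2}
and~\cite[Corollary~4.39]{HIO}) and of noncommutative symmetric
algebras~\cite{CN}. The closest in spirit to our proof is that of
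Mart\'{\i}nez-Villa and Solberg~\cite[Theorem~7.2]{MS}, who use a
torsion radical to treat regular categories of dimension two generated
in degrees $0$ and $1$. We use none of these results. Apart from
linear algebra, we need only the basic properties of $\Tor$ and of
minimal free resolutions.

The count has two further precedents. For $A=k[x,y]$, the Euler
characteristic above is that of the Koszul complex of a module of
finite length, and its vanishing is classical. In group theory, a
bound for the second Betti number by the first appears as the
nonpositive immersion property of one-relator complexes~\cite{HW,LW}.

Section~\ref{s-back} recalls how the resolution of $k$ begins for our
algebras. Section~\ref{s-crit} contains the dimension count, and
Section~\ref{s-main} deduces the two theorems.

\section{Background}
\label{s-back}

Everything in this section is standard.

\subsection{Coherence}
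\label{ss-coh}

A finitely generated right module $M$ has a minimal free resolution,
that is, one whose differentials have entries in $A_+$. Its $i$th term
has rank $\dim\Tor_i^A(M,k)$; see~\cite[Chapter~1]{PP}. So a minimal
presentation of a proper homogeneous right ideal $J$ has
$\dim\Tor_1^A(A/J,k)$ generators and $\dim\Tor_2^A(A/J,k)$ relations.
Hence~\eqref{ineq} implies that an ideal $J$ with $g$ generators needs
at most $g$ relations. In particular, it implies that $A$ is right
graded coherent.

\subsection{One-relator algebras}
\label{ss-one}

We will work with exact sequences of left modules
\begin{equation}
\label{res}
A\xrightarrow{\ a\mapsto(au_1,\dots,au_n)\ }A^n
\xrightarrow{\ (a_i)\mapsto\sum a_ix_i\ }A
\longrightarrow k\longrightarrow0,
\end{equation}
where $u_i,x_i\in A_+$ are homogeneous. The free modules are graded so
that the maps preserve degrees, and the shifts are left out of the
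notation.

Let $F=k\langle x_1,\dots,x_n\rangle$ and $A=F/(b)$, where
$b=\sum u_ix_i$ is homogeneous and $u_i\in F_+$. Then~\eqref{res} is
exact, because $F_+=\bigoplus Fx_i$ and $(b)=Fb+\sum(b)x_i$.

Tensoring any exact sequence~\eqref{res} with a right module $M$ gives
a complex
$$
M\xrightarrow{\ \alpha\ }M^n\xrightarrow{\ \beta\ }M,\qquad
\alpha(m)=(mu_1,\dots,mu_n),\quad
\beta(m_1,\dots,m_n)=\sum m_ix_i .
$$
Put $K=\ker\alpha$, and let $L\subset A$ be the kernel of the first
map of~\eqref{res}. Extending~\eqref{res} to a free resolution of $k$,
we get
\begin{equation}
\label{tor}
\Tor_1^A(M,k)=\ker\beta/\alpha(M),\qquad \Tor_2^A(M,k)=K/ML .
\end{equation}

\subsection{Regular algebras of global dimension two}

We need only the following consequence of the definition
(compare~\cite{Zh}).

\begin{lemma}
\label{lem-reg}
If $A$ is regular of global dimension two, then there is an exact
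sequence~\eqref{res} in which $n\ge2$ and $u_1,\dots,u_n$ generate the
algebra $A$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_n$ be a minimal set of homogeneous generators of $A$.
We have $n\ge2$, since $k$, $k[x]$ and $k[x]/(x^e)$ with $e\ge2$ have
global dimensions $0$, $1$ and $\infty$. The minimal resolution of the
right module $k$ is
$$
0\longrightarrow P\longrightarrow A^n
\xrightarrow{\ (a_i)\mapsto\sum u_ia_i\ }A
\longrightarrow k\longrightarrow0,
$$
where $P\ne0$ is free. By minimality, the one-dimensional space
$\Ext^2_A(k,A)$ maps onto $\Hom_A(P,k)$. So $P$ has rank one, and
$P\to A^n$ has the form $a\mapsto(x_1a,\dots,x_na)$ with homogeneous
$x_i\in A_+$. Applying $\Hom_A(-,A)$ and using $\Ext^1_A(k,A)=0$ and
$\Ext^2_A(k,A)\cong k$, we obtain the exact sequence~\eqref{res}.
\end{proof}

Since also $\Hom_A(k,A)=0$, the dual complex is a free resolution of
the left module $k$, and its own dual is the resolution we started
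from. Thus the opposite algebra is again regular of global dimension
two.

\section{A counting criterion for coherence}
\label{s-crit}

\begin{prop}
\label{crit}
Suppose that $A$ has an exact sequence~\eqref{res} with $n\ge2$, and
that $x_1$ and $x_2$ lie in the unital subalgebra $B$ generated by
$u_1,\dots,u_n$. Then~\eqref{ineq} holds for every finitely generated
right module $M$.
\end{prop}

\begin{proof}
Fix an integer $j$, write $M_{\le j}=\bigoplus_{d\le j}M_d$, and put
$$
T=\{m\in M\mid mB\subset M_{\le j}\}.
$$
This is a graded $B$-submodule of $M$. It is finite-dimensional,
because it lies in $M_{\le j}$. Since $B=k+\sum u_iB$,
\begin{equation}
\label{sat}
m\in M_{\le j}\ \text{ and }\ \alpha(m)\in T^n
\quad\Longrightarrow\quad m\in T .
\end{equation}

By~\eqref{sat}, the kernel of $\alpha$ on $T$ is $K_{\le j}$, so
$$
\dim\alpha(T)=\dim T-\dim K_{\le j}.
$$
Since $x_1,x_2\in B$, the map $\beta$ sends
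$T\oplus T\oplus0\oplus\dots\oplus0$ into $T$. Hence the space
$Z=T^n\cap\ker\beta$ satisfies
$$
\dim Z\ge 2\dim T-\dim T=\dim T .
$$

Finally, $Z\cap\alpha(M)=\alpha(T)$. The inclusion $\supset$ is clear.
Conversely, the left side is graded, and a nonzero homogeneous element
of it is $\alpha(m)$ for a homogeneous $m$. Some $mu_i$ is then a
nonzero element of $T$, so $\deg m<j$, and $m\in T$ by~\eqref{sat}.

Thus $Z/\alpha(T)$ embeds in $\ker\beta/\alpha(M)=\Tor_1^A(M,k)$, and
$$
\dim\Tor_1^A(M,k)\ge\dim Z-\dim\alpha(T)\ge\dim K_{\le j}.
$$
As $j$ is arbitrary, $\dim\Tor_1^A(M,k)\ge\dim K$. By~\eqref{tor},
$\Tor_2^A(M,k)$ is a quotient of $K$.
\end{proof}

\section{One-relator quadratic algebras and regular algebras}
\label{s-main}

Both classes of algebras are closed under passing to the opposite
algebra. By subsection~\ref{ss-coh}, it therefore suffices in each
case to prove~\eqref{ineq}.

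\begin{theorem}
\label{quad}
Let $V$ be a finite-dimensional positively graded vector space, and
let $A$ be the quotient of its tensor algebra by the ideal generated
by a nonzero homogeneous $b\in V\otimes V$. Then~\eqref{ineq} holds
for every finitely generated right module $M$, and $A$ is graded
coherent.
\end{theorem}

\begin{proof}
Let $U\subset V$ be the smallest subspace with $b\in U\otimes V$. For
any homogeneous basis $x_1,\dots,x_n$ of $V$ we have $b=\sum u_ix_i$,
where the $u_i$ are homogeneous and span $U$. The
sequence~\eqref{res} is exact by subsection~\ref{ss-one}. If
$\dim U\ge2$, choose the basis with $x_1,x_2\in U$ and apply
Proposition~\ref{crit}.

If $\dim U=1$, choose the basis so that $b=x_1x_2$ or $b=x_1^2$. Then
$K=\{m\mid mx_1=0\}$, and $m\mapsto(m,0,\dots,0)$ induces a linear map
$K\to\ker\beta/\alpha(M)$. For $b=x_1x_2$ this map is injective, since
the elements of $\alpha(M)$ have first coordinate zero. For $b=x_1^2$
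its kernel is $Mx_1$, which lies in $ML$ because $x_1\in L$. In both
cases $K/ML$ is a quotient of a subspace of $\ker\beta/\alpha(M)$,
and~\eqref{ineq} follows from~\eqref{tor}.
\end{proof}

\begin{theorem}
\label{reg}
Let $A$ be regular of global dimension two. Then~\eqref{ineq} holds
for every finitely generated right module $M$, and $A$ is graded
coherent.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-reg}, Proposition~\ref{crit} applies with $B=A$.
\end{proof}

\end{document}
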